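\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem*{TA}{Theorem A}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[The point-wise formula for fractional weights]
{A short proof of the point-wise formula for fractional weights and the Airy group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Fonseca, Linares and Ponce that commutes the weight $|x|^{\alpha}$, $0<\alpha<1$, with the Airy group, together with both of its remainder estimates. The estimates follow from one kernel bound and the Cauchy--Schwarz inequality. The argument also lowers their growth in time from $|t|$ to $|t|^{\alpha}$, and a small addition to it gives the exact number of derivatives that the remainder can take.
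\end{abstract}

\maketitle

\section{Introduction}

This note deals with the action of the Airy group on the weighted Sobolev spaces
\[
Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx).
\]
The question arises from the initial value problem (IVP) for the $k$-generalized Korteweg--de Vries equation
\begin{equation}\label{gkdv}
\begin{cases}
\partial_tu+\partial_x^3u+u^k\partial_xu=0,\qquad x,t\in\R,\quad k\in\mathbb Z^+,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
One asks whether a solution that starts in $Z_{s,r}$ persists in that space. For integer $r$ the answer is due to T. Kato.

\begin{TA}[\cite{Ka}]
Let $m\in\mathbb Z^+$ and $s\geq 2m$. If $u_0\in Z_{s,m}$, then the solution $u\in C([-T,T]:H^s(\R))$ of the IVP \eqref{gkdv} belongs to $C([-T,T]:Z_{s,m})$.
\end{TA}

We use the unitary Fourier transform $\widehat v(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}v(x)\,dx$ and write
\[
U(t)v=(e^{it\xi^3}\widehat v\,)^{\vee},\qquad D^sv=(|\xi|^s\widehat v\,)^{\vee}.
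\]
Behind Theorem A lies the identity
\begin{equation}\label{integer}
x\,U(t)u_0=U(t)(xu_0)+3t\,U(t)\partial_x^2u_0,
\end{equation}
in which one power of $x$ costs two derivatives. Fonseca, Linares and Ponce \cite{FLP} found a version of \eqref{integer} for fractional powers. Its remainder is given by the operator
\begin{equation}\label{Phi}
\Phi_{t,\alpha}(f)(\xi)=\frac1{c_\alpha}\int_{\R}\frac{e^{it(\eta^3-\xi^3)}-1}{|\xi-\eta|^{1+\alpha}}\,f(\eta)\,d\eta,
\qquad
c_\alpha=\int_{\R}\frac{\cos y-1}{|y|^{1+\alpha}}\,dy<0.
\end{equation}
Our purpose is to give an elementary proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$, $t\in\R$ and $u_0\in Z_{2\alpha,\alpha}$. Then the integral defining $\Phi_{t,\alpha}(\widehat u_0)(\xi)$ converges absolutely for almost every $\xi$, and
\begin{equation}\label{id0}
|x|^{\alpha}U(t)u_0=U(t)(|x|^{\alpha}u_0)+U(t)\{\Phi_{t,\alpha}(\widehat u_0)\}^{\vee}
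\end{equation}
almost everywhere in $x$, with
\begin{equation}\label{est0}
\|\{\Phi_{t,\alpha}(\widehat u_0)\}^{\vee}\|_2\leq c\,(1+|t|^{\alpha})\,(\|u_0\|_2+\|D^{2\alpha}u_0\|_2).
\end{equation}
Suppose also that, for some $\beta\in(0,\alpha)$,
\begin{equation}\label{hyp}
D^{\beta}(|x|^{\alpha}u_0)\in L^2(\R)\qquad\text{and}\qquad u_0\in H^{\beta+2\alpha}(\R).
\end{equation}
Then
\begin{equation}\label{id1}
D^{\beta}(|x|^{\alpha}U(t)u_0)=U(t)D^{\beta}(|x|^{\alpha}u_0)+U(t)D^{\beta}\{\Phi_{t,\alpha}(\widehat u_0)\}^{\vee}
\end{equation}
almost everywhere in $x$, with
\begin{equation}\label{est1}
\|D^{\beta}\{\Phi_{t,\alpha}(\widehat u_0)\}^{\vee}\|_2\leq c\,(1+|t|^{\alpha})\,(\|u_0\|_2+\|D^{\beta+2\alpha}u_0\|_2).
\end{equation}
The constants depend only on $\alpha$ and $\beta$.
\end{theorem}

\underline{Remarks}: (a) In \cite[Theorem 1]{FLP} the time factor is $1+|t|$, and \eqref{Phi} is taken as a principal value. Since $1+|t|^{\alpha}\leq 2(1+|t|)$ and the integral converges absolutely, Theorem \ref{main} contains that result. In \cite{FLP} it is used to prove persistence in $Z_{s,r}$, for fractional $r$, for the IVP \eqref{gkdv} with $k=2$.

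(b) The proof in \cite{FLP} is based on Stein's characterization of the potential spaces \cite{St}. The integral in \eqref{Phi} is split into four regions. In two of them the variable of integration is rescaled, Minkowski's inequality is applied, and a nonlinear change of variable $\xi\mapsto\xi+y/\xi^2$ is made. The estimate with $D^{\beta}$ takes two more passes through this argument. The formula was later adapted to the Schr\"odinger group in \cite{LP} and to the Zakharov--Kuznetsov group in \cite{FP} and \cite{BS}.

(c) Another approach, due to Nahas and Ponce \cite{NP} and extended to general phases by Mu\~noz and Pastor \cite{MP}, uses Stein's square function. It bounds $\||x|^{\alpha}U(t)u_0\|_2$, but, as is pointed out in \cite{MP}, it does not give the identity \eqref{id0}.

(d) The proof below rests on the symmetry in $\xi$ and $\eta$ of the modulus of the kernel in \eqref{Phi}. One bound therefore controls its integrals in both variables, and Schur's test gives \eqref{est0} and \eqref{est1} together. The identity is obtained for bounded weights, where it is pure algebra, and then by passing to the limit. We need neither Stein's theorem, nor a nonlinear change of variable, nor a density argument.

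The operator \eqref{Phi}, the integral representation of $|x|^{\alpha}$ that leads to it, and the use of $|e^{i\theta}-1|\leq\min\{2,|\theta|\}$ are taken from \cite{FLP}. Integrals like \eqref{scale} below appear in \cite{NP} and \cite{MP}. Schur's test \cite{Sc} is a standard tool for commutators; it is applied to the Fourier kernel of $[D,|x|^s]$ in \cite[Appendix B]{IM}, for example.

\medskip

The same kernel shows how far the condition $\beta<\alpha$ can be relaxed. (For the three-dimensional Zakharov--Kuznetsov group, derivatives of larger order are considered in \cite{BS}.)

\begin{theorem}\label{sharp}
Let $\alpha\in(0,1)$. The second part of Theorem \ref{main} also holds for $\beta\in[\alpha,\alpha+1/2)$. On the other hand, for every $t\neq0$ there is $u_0\in C_0^{\infty}(\R\setminus\{0\})$ for which the left side of \eqref{est1} is infinite for all $\beta\geq\alpha+1/2$.
\end{theorem}

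Note that such a $u_0$ satisfies \eqref{hyp} for every $\beta>0$.

Section 2 contains the whole proof of Theorem \ref{main}. Theorem \ref{sharp}, which is not needed for it, is proved in Section 3.

\section{Proof of Theorem \ref{main}}

We write $\jb{\xi}=1+|\xi|$ and start from two elementary facts. The first follows by dilating $y$: for $\lambda\geq0$,
\begin{equation}\label{scale}
\int_{\R}\frac{\min\{2,\lambda|y|\}}{|y|^{1+\alpha}}\,dy=A_\alpha\,\lambda^{\alpha},
\end{equation}
where $A_\alpha<\infty$ because $0<\alpha<1$. The second is Schur's test. If $K\geq 0$ is measurable and
\begin{equation}\label{rows}
\sup_{\xi}\int K(\xi,\eta)\,d\eta\leq M,\qquad \sup_{\eta}\int K(\xi,\eta)\,d\xi\leq M,
\end{equation}
then the Cauchy--Schwarz inequality and Tonelli's theorem give
\begin{equation}\label{schur}
\int\Big(\int K(\xi,\eta)|g(\eta)|\,d\eta\Big)^2d\xi\leq M\iint K(\xi,\eta)|g(\eta)|^2\,d\eta\,d\xi\leq M^2\|g\|_2^2.
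\end{equation}

Fix $\beta\in[0,\alpha)$. We check \eqref{rows} for
\begin{equation}\label{K}
K(\xi,\eta)=\frac{\jb{\xi}^{\beta}}{\jb{\eta}^{\beta+2\alpha}}\;\frac{|e^{it(\eta^3-\xi^3)}-1|}{|y|^{1+\alpha}},\qquad y=\eta-\xi\neq0.
\end{equation}

If $|y|>1$, then $\jb{\xi}\leq 2|y|\jb{\eta}$, and so
\begin{equation}\label{far}
K(\xi,\eta)\leq 4\,|y|^{\beta-1-\alpha}.
\end{equation}

If $|y|\leq1$, let $\zeta$ be \emph{either one} of $\xi$ and $\eta$. Then $\jb{\xi},\jb{\zeta}\leq2\jb{\eta}$. Also $|\xi|,|\eta|\leq\jb{\zeta}$, so that $|\eta^3-\xi^3|\leq3\jb{\zeta}^2|y|$. Since $|e^{i\theta}-1|\leq\min\{2,|\theta|\}$, it follows that
\begin{equation}\label{near}
K(\xi,\eta)\leq \frac{2^{\beta+2\alpha}}{\jb{\zeta}^{2\alpha}}\;\frac{\min\{2,\,3|t|\jb{\zeta}^2|y|\}}{|y|^{1+\alpha}}.
\end{equation}

To integrate $K$ in one of its variables, take $\zeta$ to be the other one. By \eqref{scale} with $\lambda=3|t|\jb{\zeta}^2$, the powers of $\jb{\zeta}$ cancel. Hence both inequalities in \eqref{rows} hold with
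\[
M=\frac{8}{\alpha-\beta}+2^{\beta+2\alpha}A_\alpha\,(3|t|)^{\alpha}.
\]
Taking $g=\jb{\eta}^{\beta+2\alpha}f$ in \eqref{schur}, we have proved the following.

\begin{lemma}\label{lem}
Let $0\leq\beta<\alpha<1$, $t\in\R$ and
\[
\Psi(f)(\xi)=\int_{\R}\frac{|e^{it(\eta^3-\xi^3)}-1|}{|\xi-\eta|^{1+\alpha}}\,|f(\eta)|\,d\eta.
\]
Then
\begin{equation}\label{key}
\|\jb{\xi}^{\beta}\,\Psi(f)\|_2\leq c_{\alpha,\beta}\,(1+|t|^{\alpha})\,\|\jb{\xi}^{\beta+2\alpha}f\|_2.
\end{equation}
\end{lemma}

Put $f=\widehat u_0$. The case $\beta=0$ shows that \eqref{Phi} converges absolutely almost everywhere. Since $|\Phi_{t,\alpha}(f)|\leq|c_\alpha|^{-1}\Psi(f)$, Plancherel's theorem turns \eqref{key} into \eqref{est0} for $\beta=0$ and into \eqref{est1} for $\beta>0$.

It remains to prove the identities. For $\epsilon>0$ let
\[
w_\epsilon(x)=\frac1{c_\alpha}\int_{|y|\geq\epsilon}\frac{e^{-ixy}-1}{|y|^{1+\alpha}}\,dy
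=\frac1{c_\alpha}\int_{|y|\geq\epsilon}\frac{\cos(xy)-1}{|y|^{1+\alpha}}\,dy.
\]
Each $w_\epsilon$ is bounded and nonnegative. By dilating $y$, we see that $w_\epsilon(x)$ increases to $|x|^{\alpha}$ as $\epsilon\downarrow0$. Since $|y|^{-1-\alpha}$ is integrable on $\{|y|\geq\epsilon\}$, the convolution theorem gives, for every $v\in L^2(\R)$,
\[
\widehat{w_\epsilon v}(\xi)=\frac1{c_\alpha}\int_{|\xi-\eta|\geq\epsilon}\frac{\widehat v(\eta)-\widehat v(\xi)}{|\xi-\eta|^{1+\alpha}}\,d\eta .
\]
Write this for $v=U(t)u_0$, multiply by $e^{-it\xi^3}$, and subtract the same formula for $v=u_0$. The terms containing $\widehat u_0(\xi)$ cancel. What is left on the right is $\Phi^{\epsilon}_{t,\alpha}(\widehat u_0)$, by which we mean \eqref{Phi} with the integral in $\eta$ restricted to $|\xi-\eta|\geq\epsilon$. Thus
\begin{equation}\label{trunc}
w_\epsilon\,U(t)u_0=U(t)(w_\epsilon u_0)+U(t)\{\Phi^{\epsilon}_{t,\alpha}(\widehat u_0)\}^{\vee}.
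\end{equation}

Now let $\epsilon\downarrow0$. The functions $w_\epsilon u_0$ and $\Phi^{\epsilon}_{t,\alpha}(\widehat u_0)$ converge almost everywhere to $|x|^{\alpha}u_0$ and $\Phi_{t,\alpha}(\widehat u_0)$. They are dominated by $|x|^{\alpha}|u_0|$ and $|c_\alpha|^{-1}\Psi(\widehat u_0)$, which lie in $L^2$. So the right side of \eqref{trunc} converges in $L^2$ to the right side of \eqref{id0}. The left side converges pointwise to $|x|^{\alpha}U(t)u_0$. The two limits agree almost everywhere, and this is \eqref{id0}.

Finally, under \eqref{hyp} both terms on the right of \eqref{id0} belong to $H^{\beta}(\R)$, the second by Lemma \ref{lem}. Applying $D^{\beta}$, which commutes with $U(t)$, gives \eqref{id1}. \qed

\medskip

\underline{Remarks}: (a) With H\"older's inequality in place of Cauchy--Schwarz in \eqref{schur}, the bounds \eqref{rows} give \eqref{key} in $L^p$ for every $p\in[1,\infty]$. For $\beta=0$ and $1<p<\infty$ this recovers the estimate in \cite[Lemma 1]{FLP}.

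(b) The form of the phase was used only in \eqref{near}. Let $\varphi\in C^1(\R^n)$ be real, with $|\nabla\varphi(\xi)|\leq B\jb{\xi}^m$ for some $m\geq0$. For $|y|\leq1$ the mean value theorem gives $|\varphi(\eta)-\varphi(\xi)|\leq 2^mB\jb{\zeta}^m|y|$. The same proof then yields Theorem \ref{main} for the group with symbol $e^{it\varphi(\xi)}$. One replaces $2\alpha$ by $m\alpha$, the kernel $|y|^{-1-\alpha}$ by $|y|^{-n-\alpha}$, and $c_\alpha$ by $\int_{\R^n}(\cos y_1-1)|y|^{-n-\alpha}dy$. The constants now depend also on $n$, $m$ and $B$.

\section{Proof of Theorem \ref{sharp}}

\underline{The range $\alpha\leq\beta<\alpha+1/2$}: It is enough to prove \eqref{key}, since the rest of Section 2 is unchanged. The bound \eqref{near} holds for every $\beta\geq0$, so only the region $|y|>1$ has to be reconsidered.

Where $1<|y|\leq\jb{\eta}$ we have $\jb{\xi}\leq2\jb{\eta}$, and so $K\leq2^{1+\beta}|y|^{-1-\alpha}$. Together with \eqref{near}, this shows that the restriction of $K$ to $\{|y|\leq\jb{\eta}\}$ satisfies \eqref{rows} with $M=c\,(1+|t|^{\alpha})$.

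Where $|y|>\jb{\eta}$ we have $\jb{\xi}\leq2|y|$. Since $2\beta-2-2\alpha<-1$,
\[
\begin{aligned}
\iint_{|y|>\jb{\eta}}K^2\,d\xi\,d\eta
&\leq c\int\jb{\eta}^{-2\beta-4\alpha}\int_{|y|>\jb{\eta}}|y|^{2\beta-2-2\alpha}\,dy\,d\eta\\
&= c'\int\jb{\eta}^{-1-6\alpha}\,d\eta<\infty .
\end{aligned}
\]
By Cauchy--Schwarz, this part of $K$ defines a bounded operator on $L^2$, uniformly in $t$. Adding the two parts gives \eqref{key}.

\medskip

\underline{Failure for $\beta\geq\alpha+1/2$}: Let $t\neq0$. The tempered distribution
\[
v\longmapsto U(t)v(0)=(2\pi)^{-1/2}\int e^{it\eta^3}\,\widehat v(\eta)\,d\eta
\]
is not supported at the origin, because $e^{it\eta^3}$ is not a polynomial. So there is $u_0\in C_0^{\infty}(\R\setminus\{0\})$ such that the Schwartz function $f=\widehat u_0$ satisfies
\[
\int f(\eta)\,d\eta=\sqrt{2\pi}\,u_0(0)=0,\qquad a:=\int e^{it\eta^3}f(\eta)\,d\eta\neq0.
\]
We let $|\xi|\to\infty$ in
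\[
c_\alpha\,e^{it\xi^3}|\xi|^{1+\alpha}\,\Phi_{t,\alpha}(f)(\xi)=\int\frac{|\xi|^{1+\alpha}}{|\xi-\eta|^{1+\alpha}}\,(e^{it\eta^3}-e^{it\xi^3})\,f(\eta)\,d\eta .
\]
On $|\eta|\leq|\xi|/2$ the quotient is at most $4$, and it tends to $1$ for each fixed $\eta$. By dominated convergence, this part of the integral equals $a-e^{it\xi^3}\int f+o(1)=a+o(1)$. On $|\eta|>|\xi|/2$ we have $|f(\eta)|\leq c\,|\xi|^{-2}\jb{\eta}^{-2\alpha}$. By \eqref{rows} for the kernel \eqref{K} with $\beta=0$, this part is $O(|\xi|^{\alpha-1})$. Therefore
\[
\lim_{|\xi|\to\infty}|\xi|^{1+\alpha}\,|\Phi_{t,\alpha}(f)(\xi)|=|a|/|c_\alpha|>0,
\]
and $|\xi|^{\beta}\Phi_{t,\alpha}(f)\notin L^2(\R)$ whenever $\beta\geq\alpha+1/2$. \qed

\begin{thebibliography}{99}

\bibitem{BS} Y. Ban and M. Shan, \emph{Dispersive blow-up for solutions to three dimensional generalized Zakharov--Kuznetsov equations}, arXiv:2408.14737.

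\bibitem{FLP} G. Fonseca, F. Linares and G. Ponce, \emph{On persistence properties in fractional weighted spaces}, Proc. Amer. Math. Soc. \textbf{143} (2015), 5353--5367; arXiv:1405.7909.

\bibitem{FP} G. Fonseca and M. Pach\'on, \emph{Well-posedness for the two dimensional generalized Zakharov--Kuznetsov equation in anisotropic weighted Sobolev spaces}, arXiv:1501.00220.

\bibitem{IM} A. Ishida and K. Merz, \emph{On wave operators for Hardy operators with and without perturbations}, arXiv:2610.08594.

\bibitem{Ka} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. \textbf{8} (1983), 93--128.

\bibitem{LP} F. Linares and J. M. Palacios, \emph{Dispersive blow-up and persistence properties for the Schr\"odinger--Korteweg--de Vries system}, arXiv:1812.02521.

\bibitem{MP} A. Mu\~noz and A. Pastor, \emph{Local well-posedness in weighted Sobolev spaces for nonlinear dispersive equations with applications to dispersive blow up}, arXiv:2109.08727.

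\bibitem{NP} J. Nahas and G. Ponce, \emph{On the persistent properties of solutions to semi-linear Schr\"odinger equation}, Comm. Partial Differential Equations \textbf{34} (2009), 1208--1227.

\bibitem{Sc} I. Schur, \emph{Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich vielen Ver\"anderlichen}, J. Reine Angew. Math. \textbf{140} (1911), 1--28.

\bibitem{St} E. M. Stein, \emph{The characterization of functions arising as potentials}, Bull. Amer. Math. Soc. \textbf{67} (1961), 102--104.

\end{thebibliography}

\end{document}
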